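\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheoremstyle{colon}{10pt}{10pt}{\normalfont}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1:}\ }
  {\ \rule{4pt}{4pt}\par\medskip}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\db}{\bar\partial}
\newcommand{\arrow}{\longrightarrow}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\begin{center}
{\LARGE\bf A direct proof of the embedding theorem\\[2mm]
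for Vaisman manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{0.75\linewidth}\small
{\bf Abstract}\\
A Vaisman manifold is a locally conformally K\"ahler manifold with
non-zero parallel Lee form. Ornea and Verbitsky proved that a compact
Vaisman manifold can be immersed in a diagonal Hopf manifold,
compatibly with the Lee flows. We give a short proof, which yields an
embedding in every complex dimension $\geq 2$. A $\Z$-covering of the
manifold carries an explicit complete K\"ahler metric, for which the
Bochner--Kodaira inequality produces holomorphic functions. Finitely
many of their Fourier coefficients define the embedding. Orbifolds,
quasiregular deformations and Stein fillings are not used.
\end{minipage}
\end{center}

{\small\tableofcontents}

\section{Introduction}

\subsection{Vaisman manifolds and Hopf manifolds: some history}

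A Hermitian manifold is locally conformally K\"ahler (LCK) when its
fundamental form satisfies $d\omega=\theta\wedge\omega$ with $\theta$
closed. The case of parallel $\theta$ was singled out by Vaisman
\cite{Va}. Its basic examples are the diagonal Hopf manifolds
(\cite{GO}, \cite{KO}), which play here the part that projective spaces
play in Kodaira's theorem. Indeed, Ornea and Verbitsky proved in
\cite[Theorem 5.1]{OV1} that a compact Vaisman manifold has a holomorphic
immersion in a diagonal Hopf manifold which respects the Lee flows and is
a finite covering of its image. We prove this with a covering of degree
one.

\begin{theorem}\label{main}
Let $M$ be a compact connected Vaisman manifold, $\dim_\C M\geq 2$. Then
there exist a Hopf manifold
\[
H_A=(\C^n\setminus 0)/\langle A\rangle,\qquad
A=\diag(q_1,\dots,q_n),\quad |q_j|>1,
\]
a Vaisman metric on $H_A$, and a holomorphic embedding
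$\lambda:M\arrow H_A$ which takes the Lee field of $M$ to the Lee field
of $H_A$.
\end{theorem}

The whole difficulty is to find holomorphic functions on a covering of
$M$. This has been done in two ways.

In \cite{OV1}, the deck group is moved inside a complex Lie group until
the quotient becomes quasiregular. The weight bundle is then pushed down
to the orbifold of leaves of the Lee foliation, where Baily's embedding
theorem \cite{Ba} applies. See also \cite{vC} for K\"ahler cones.

In \cite{OV2}, the covering is completed to a singular Stein space by the
theorem of Rossi and Andreotti--Siu (\cite{Ro}, \cite{AS}), and the deck
transformation is studied at the added point by means of the
Poincar\'e--Dulac theorem. In \cite{OV4} this last step is replaced by
the Riesz--Schauder theorem and the embedding theorem for Stein spaces.
The second approach gives embeddings, and it applies to the wider class
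of LCK manifolds with potential, which we do not treat. However, the
filling theorem requires $\dim_\C M\geq3$, and for surfaces \cite{OV4}
turns to their classification. Both approaches are presented in the book
\cite{OV5}.

\subsection{A complete metric on the covering}

We work on the smooth $\Z$-covering $\tilde M$ itself. It carries a proper
function $t:\tilde M\arrow\R$ such that $dd^ct$ is semipositive, with the
Lee foliation as its kernel. The customary K\"ahler form $dd^ce^t$ is
incomplete. We use instead
\[
\Omega=(3+\arctan t)\,dd^ct+\frac{dt\wedge d^ct}{1+t^2}.
\]
This form has a global potential. It is complete, because
$\int dt/\sqrt{1+t^2}$ diverges at both ends. Finally, a multiple of
$\Omega$ bounds the curvature of the canonical bundle of $M$, because
this curvature vanishes along the Lee foliation. With these three
properties, the most basic $L^2$-estimate shows that holomorphic
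functions separate points and tangent vectors of $\tilde M$
(Section~\ref{functions}). Up to the Lee flow, the deck transformation
belongs to a compact abelian group. The Fourier coefficients of
holomorphic functions with respect to this group are the coordinates of
the embedding (Section~\ref{embedding}).

The outside results used are those of textbooks: the
Bochner--Kodaira--Nakano inequality \eqref{BKN}, elliptic regularity,
the Hodge theorem for 1-forms, and the uniqueness of Fourier coefficients
on a compact abelian group. No embedding, filling or structure theorem is
assumed. We include proofs of the $L^2$-estimate and of the facts about
Vaisman metrics that we need.

\subsection{Sources of the method}

The closest analytic precedents are the papers of Marinescu--Dinh
\cite{MD} and Marinescu--Yeganefar \cite{MY}. They solve the
$\db$-equation for complete metrics in order to fill concave ends by
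Stein spaces, in dimension two as well, and \cite{MY} deduces that
compact Sasakian manifolds are CR-embeddable. Herrmann, Hsiao and Li
\cite{HHL} obtain Reeb-equivariant CR embeddings from Szeg\H{o} kernel
asymptotics and Fourier decomposition under the closure of the Reeb flow.
The metric $\Omega$ lets us dispense with boundaries, fillings and kernel
asymptotics.

Lemma~\ref{L2} is due to Andreotti--Vesentini and H\"ormander (\cite{AV},
\cite{Ho}), and Proposition~\ref{jets} is the standard peak function
construction (cf.\ \cite{Ho}, \cite{Ti}). The final compactness argument
is the usual one from Kodaira's theorem; for quotients of Stein cones,
compare \cite[\S5.5]{OV6}. Rational approximation of the Lee form is taken
from \cite{OV3}. That paper shows that the weight monodromy, which
\cite{OV1} takes to be $\Z$, can have higher rank. We make no assumption
on this rank, and we keep the given Lee field throughout.

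\section{Vaisman manifolds}

For a 1-form $\alpha$ on a complex manifold $(M,I)$ put
$\alpha^c=-\alpha\circ I$, and let $d^cf=(df)^c$. Then
$dd^c=2\ii\partial\db$ on functions, and
\begin{equation}\label{square}
(\alpha\wedge\alpha^c)(v,Iv)=\alpha(v)^2+\alpha(Iv)^2 .
\end{equation}
The fundamental form of a Hermitian metric $g$ is
$\omega=g(I\cdot,\cdot)$. Tensors on $M$ and their lifts to a covering
are denoted by the same letters.

\subsection{The Lee foliation}

\begin{definition}
A connected Hermitian manifold $(M,I,g)$ of complex dimension $m\geq2$ is
{\bf Vaisman} if $d\omega=\theta\wedge\omega$, where the {\bf Lee form}
$\theta$ is non-zero and parallel for the Levi-Civita connection
$\nabla$. The dual vector field $\theta^\sharp$ is the {\bf Lee field}.
\end{definition}

Multiplying $g$ by a constant divides $\theta^\sharp$ by that constant.
The same can be done on $H_A$, so we may and do assume $|\theta|=1$. It is
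convenient to change signs and put
\[
\tau=-\theta,\qquad \xi=-\theta^\sharp .
\]
The fields $\xi$, $I\xi$ span the {\bf Lee foliation} $\Xi\subset TM$. A
real $(1,1)$-form is {\bf transversal} if its contractions with $\xi$ and
$I\xi$ vanish. It is {\bf transversally positive} if, in addition, it is
positive definite on $TM/\Xi$. The next claim is classical \cite{Va}.

\begin{claim}\label{basic}
The fields $\xi$ and $I\xi$ are holomorphic and Killing, and they commute.
The form $\omega_0:=d\tau^c$ is transversally positive.
\end{claim}

\begin{pf}
Locally $\tau=du$, and $e^ug$ is K\"ahler, with Levi-Civita connection
\[
\nabla'_XY=\nabla_XY+\tfrac12\bigl(\tau(X)Y+\tau(Y)X-g(X,Y)\xi\bigr).
\]
As $\nabla\xi=0$, we get $\nabla'\xi=\frac12\operatorname{Id}$ and
$\nabla'(I\xi)=\frac12I$. These operators commute with $I$, so both fields
are holomorphic, and $[\xi,I\xi]=I[\xi,\xi]=0$. The second operator is
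skew, so $I\xi$ preserves $e^ug$. It also preserves $u$, hence $g$. The
field $\xi$ is Killing because it is parallel. Since
$\iota_\xi\omega=\tau^c$, Cartan's formula gives
\[
0=\Lie_\xi\omega=d\tau^c-\iota_\xi(\tau\wedge\omega)
 =\omega_0-\omega+\tau\wedge\tau^c .
\]
Thus $\omega_0$ is transversal and agrees with $\omega$ on $\Xi^\perp$.
\end{pf}

\subsection{The $\Z$-covering}

\begin{proposition}\label{cover}
Let $M$ be a compact Vaisman manifold. There exist a connected covering
$\tilde M\arrow M$ with deck group $\langle\gamma\rangle\cong\Z$, a smooth
proper function $t:\tilde M\arrow\R$ and a constant $c>0$ such that
\begin{equation}\label{t}
t\circ\gamma=t+c,\qquad dt(\xi)=1,\qquad dt(I\xi)=0,
\end{equation}
and $\sigma:=dd^ct$ is the lift of a transversally positive form on $M$.
\end{proposition}

\begin{pf}
Let $\alpha$ be a real harmonic 1-form on $M$, and let $Y$ be $\xi$ or
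$I\xi$. As $Y$ is Killing, the exact form $\Lie_Y\alpha=d(\alpha(Y))$ is
harmonic, hence zero. So $\alpha(\xi)$ and $\alpha(I\xi)$ are constants.
The form $d\alpha^c$ is locally $dd^c$ of a function, so it has type
$(1,1)$. It is transversal, because $Y$ is holomorphic:
\begin{equation}\label{cartan}
\iota_Yd\alpha^c=\Lie_Y\alpha^c-d(\alpha^c(Y))=0 .
\end{equation}
Next, $\alpha-\alpha(\xi)\tau-\alpha(I\xi)\tau^c$ vanishes on $\Xi$, so
its product with $\omega_0^{m-1}$ is zero. Since $\omega_0$ is exact and
$m\geq2$, Stokes' formula gives
\[
0=\int_M\tau\wedge\alpha\wedge\omega_0^{m-1}
 =\alpha(I\xi)\int_M\tau\wedge\tau^c\wedge\omega_0^{m-1}.
\]
The last integrand is a volume form, and therefore $\alpha(I\xi)=0$.

The parallel form $\tau$ is harmonic. By the Hodge theorem, we can choose
a harmonic $\alpha$ with rational cohomology class so $C^1$-close to
$\tau$ that $\alpha(\xi)>0$ and $d\alpha^c$ is positive on $TM/\Xi$, like
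$\omega_0$. Rescale it to have $\alpha(\xi)=1$. Having no zeros, $\alpha$
is not exact, so its group of periods is $c\Z$ for some $c>0$. Let
$\tilde M$ be the covering defined by the period map
$\pi_1(M)\arrow c\Z$, and let $t$ be a primitive of $\alpha$ on
$\tilde M$. Then \eqref{t} holds. The function $t$ is proper because
$t\circ\gamma=t+c$ and $M$ is compact.
\end{pf}

\subsection{Hopf manifolds}

On the target we use the metrics of \cite{GO} and \cite{KO}.

\begin{claim}\label{hopf}
Let $c,a_1,\dots,a_n>0$, and let $A=\diag(q_1,\dots,q_n)$, where $n\geq 2$
and $|q_j|=e^{ca_j}$. Then $H_A$ has a Vaisman metric with Lee field
$-\xi_H$, where $\xi_H$ generates the flow
$(z_j)\mapsto(e^{a_js}z_j)$, $s\in\R$.
\end{claim}

\begin{pf}
The equation $\sum e^{-2a_jt_H}|z_j|^2=1$ defines a smooth function $t_H$
on $\C^n\setminus0$, with $t_H\circ A=t_H+c$. So $\beta=dt_H$ descends to
$H_A$. It satisfies $\beta(\xi_H)=1$ and $\beta(I\xi_H)=0$. As in
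\eqref{cartan}, the fields $\xi_H$, $I\xi_H$ lie in the kernel of
$d\beta^c$. On the complementary subspace $\ker\beta\cap\ker\beta^c$, the
form $d\beta^c$ is the Levi form of an ellipsoid
$\{t_H\leq\mathrm{const}\}$, so it is positive there. Hence
$\omega_H=d\beta^c+\beta\wedge\beta^c$ is a Hermitian form, and
$d\omega_H=-\beta\wedge\omega_H$. The field $\xi_H$ preserves $I$ and
$\beta$, so it is Killing. It is dual to $\beta$, because
$\iota_{\xi_H}\omega_H=\beta^c$. A closed form dual to a Killing field is
parallel.
\end{pf}

\section{Holomorphic functions on the covering}\label{functions}

\subsection{The $L^2$-estimate}

Let $(X,\Omega)$ be a K\"ahler manifold of dimension $m$. We use
{\bf completeness} in the following form: there is a smooth proper
function $r:X\arrow\R$ with $|dr|_\Omega\leq1$.

A volume form $\nu$ on $X$ is a Hermitian metric on the anticanonical
bundle $K_X^{-1}$. Its curvature form is
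$\Ric(\nu)=-\ii\partial\db\log\delta$, where $\delta$ is the density of
$\nu$ in holomorphic coordinates. For a $(0,q)$-form $\beta$ put
$\|\beta\|^2=\int_X|\beta|^2_\Omega\,\nu$, and let $\db^*$ be the formal
adjoint of $\db$ for these norms. If $\Ric(\nu)\geq\Omega$, then every
smooth compactly supported $(0,1)$-form $\beta$ satisfies
\begin{equation}\label{BKN}
\|\beta\|^2\leq\|\db\beta\|^2+\|\db^*\beta\|^2 .
\end{equation}
This is the Bochner--Kodaira--Nakano inequality \cite[Chapter VII]{De},
with $\beta$ regarded as an $(m,1)$-form with values in $K_X^{-1}$.

\begin{lemma}\label{L2}
Assume that $\Omega$ is complete and $\Ric(\nu)\geq\Omega$. Then for each
$w\in C_c^\infty(X)$ there is a holomorphic function $f$ on $X$ with
$\|f-w\|\leq\|\db w\|$.
\end{lemma}

\begin{pf}
Let $D=\db+\db^*$, and let $\beta$ run over the smooth compactly supported
$(0,1)$-forms. By \eqref{BKN}, $D\beta\mapsto\langle\beta,\db w\rangle$ is
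a well-defined functional of norm at most $\|\db w\|$. It is represented
by an element $u+\eta$ of the $L^2$-closure of $\{D\beta\}$, where $u$ is
a function, $\eta$ is a $(0,2)$-form, and
$\|u\|^2+\|\eta\|^2\leq\|\db w\|^2$. As distributions,
$\db u+\db^*\eta=\db w$. Also $\db\eta=0$, since $\eta$ is a limit of
$\db$-exact forms. Thus $D(u+\eta)=\db w$, and $u$, $\eta$ are smooth
because $D$ is elliptic.

The form $\zeta=\db^*\eta=\db(w-u)$ is $\db$-closed. Hence, for real
$b\in C_c^\infty(X)$,
\[
\|b\zeta\|^2=\langle\eta,\db(b^2\zeta)\rangle
=2\langle\eta,\db b\wedge b\zeta\rangle
\leq 2\sup|db|\cdot\|\eta\|\,\|b\zeta\|.
\]
Take $b=b_0(r/N)$, where $b_0\in C_c^\infty(\R)$ equals $1$ near $0$, and
let $N\to\infty$. We obtain $\zeta=0$, so $f=w-u$ is holomorphic.
\end{pf}

\subsection{Peak functions}

\begin{proposition}\label{jets}
Let $X$ carry a complete K\"ahler form $\Omega=dd^c\psi$ and a volume form
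$\mu$ with $\Ric(\mu)\geq-C\Omega$ for a constant $C$. Then the values and
first derivatives of a holomorphic function on $X$ can be prescribed
arbitrarily on any finite set $E\subset X$.
\end{proposition}

\begin{pf}
In suitable holomorphic coordinates centred at a point of $E$, Taylor's
formula reads $\psi=\operatorname{Re}P+|z|^2+O(|z|^3)$, with $P$ a
holomorphic polynomial. So on a union $U$ of small disjoint balls around
the points of $E$ there is a holomorphic function $P$ such that
$\rho:=\psi-\operatorname{Re}P$ vanishes on $E$ and is positive on
$U\setminus E$. Fix $b\in C_c^\infty(U)$ equal to $1$ near $E$. Choose
$\varepsilon>0$ with $\rho\geq2\varepsilon$ on the support of $db$, and a
neighbourhood $V$ of $E$ on which $b=1$ and $\rho\leq\varepsilon$.

Let $p$ be holomorphic on $U$. For $k\geq C+1$, the volume form
$\nu=e^{-2k\psi}\mu$ satisfies $\Ric(\nu)=\Ric(\mu)+k\Omega\geq\Omega$.
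Lemma~\ref{L2}, applied to $w=bpe^{kP}$, gives a holomorphic function
$f_k$ on $X$ with
\[
e^{-2k\varepsilon}\int_V|f_ke^{-kP}-p|^2\mu
\leq\|f_k-w\|^2
\leq\int_U|p\,\db b|^2e^{-2k\rho}\mu=O(e^{-4k\varepsilon}).
\]
Therefore $f_ke^{-kP}\to p$ in $L^2(V)$ as $k\to\infty$. By Cauchy's
estimates, the 1-jets at $E$ converge as well.

Let $J$ be the finite-dimensional algebra of holomorphic 1-jets at $E$,
and $W\subset J$ the subspace of jets of global holomorphic functions. We
have shown that each element of $J$ is the limit of a sequence whose
$k$-th term lies in $e^{-kP}W$. Applying this to a basis of $J$, we find
$e^{-kP}W=J$ for large $k$. Hence $W=J$.
\end{pf}

\subsection{The complete K\"ahler metric on $\tilde M$}

From now on $M$ is a compact Vaisman manifold, and $\tilde M$, $\gamma$,
$t$, $c$, $\sigma$ are as in Proposition~\ref{cover}. A set of functions
{\bf separates points and tangent vectors} if for any points $x\neq y$ it
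contains a function with $f(x)\neq f(y)$, and for any tangent vector
$v\neq0$ it contains a function with $df(v)\neq0$.

\begin{theorem}\label{separate}
Holomorphic functions separate points and tangent vectors of $\tilde M$.
\end{theorem}

\begin{pf}
We check the assumptions of Proposition~\ref{jets}. Put
\[
\psi=\int_0^t(3+\arctan s)\,ds,\qquad
\Omega=dd^c\psi=(3+\arctan t)\,\sigma+\frac{dt\wedge d^ct}{1+t^2}.
\]
Both summands are semipositive. The kernel of the first is $\Xi$, and the
second is positive on $\Xi$, by \eqref{square} and \eqref{t}. So $\Omega$
is K\"ahler, and $\Omega\geq\sigma$. By \eqref{square}, the proper function
$r=\operatorname{arsinh}t$ satisfies
$dr(v)^2=dt(v)^2/(1+t^2)\leq\Omega(v,Iv)$. So $\Omega$ is complete.

Let $\mu=\omega^m$. The field $\xi$ is holomorphic and has no zeros, so
locally there are holomorphic coordinates with
$\xi=\partial/\partial x_1$ and $I\xi=\partial/\partial y_1$, where
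$z_1=x_1+\ii y_1$. Both fields are Killing for $g$, hence the density of
$\mu$ does not depend on $z_1$. This shows that $\Ric(\mu)$ is a
transversal form on $M$. As $M$ is compact and $\sigma$ is transversally
positive, there is $C>0$ with $\Ric(\mu)\geq-C\sigma$. On $\tilde M$ this
gives $\Ric(\mu)\geq-C\Omega$.
\end{pf}

\section{Embedding theorem for Vaisman manifolds}\label{embedding}

\subsection{Homogeneous functions}

The flows $e^{s\xi}$, $e^{sI\xi}$ on $\tilde M$ and the map $\gamma$ are
commuting holomorphic isometries of the lifted metric $g$. Let $G$ be the
closure, in the isometry group of $(\tilde M,g)$, of the subgroup
generated by
\[
\kappa:=\gamma\circ e^{-c\xi}\qquad\text{and}\qquad e^{sI\xi},\ s\in\R .
\]
By \eqref{t}, these maps preserve the non-empty compact set $t^{-1}(0)$.
Hence $G$ is compact, by the Arzel\`a--Ascoli theorem. It is abelian, and
it acts holomorphically.

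\begin{definition}
A non-constant holomorphic function $f$ on $\tilde M$ is
{\bf homogeneous} if there is a continuous character
$\chi:G\arrow U(1)$ such that $f\circ h=\chi(h)f$ for all $h\in G$.
\end{definition}

\begin{lemma}\label{fourier}
Homogeneous functions separate points and tangent vectors of $\tilde M$.
\end{lemma}

\begin{pf}
For a holomorphic function $f$ and a character $\chi$, the Haar integral
\[
f_\chi(x)=\int_Gf(hx)\,\overline{\chi(h)}\,dh
\]
is holomorphic and satisfies $f_\chi\circ h=\chi(h)f_\chi$. Given
$x\neq y$, choose $f$ with $f(x)\neq f(y)$ (Theorem~\ref{separate}). The
continuous function $h\mapsto f(hx)-f(hy)$ on $G$ is not zero, so one of
its Fourier coefficients $f_\chi(x)-f_\chi(y)$ is not zero. Given a vector
$v\neq0$, choose $f$ with $df(v)\neq0$. The same argument, applied to
$h\mapsto d(f\circ h)(v)$, gives $df_\chi(v)\neq0$ for some $\chi$. In
both cases $f_\chi$ is non-constant.
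\end{pf}

\begin{lemma}\label{weights}
For each homogeneous function $f$ there are $a>0$ and $q\in\C$ with
\[
df(\xi)=af,\qquad f\circ\gamma=qf,\qquad |q|=e^{ca}.
\]
\end{lemma}

\begin{pf}
We have $\chi(e^{sI\xi})=e^{\ii as}$ for some $a\in\R$. Thus
$df(I\xi)=\ii af$, and $df(\xi)=af$ because $f$ is holomorphic. Since
$\gamma=\kappa\circ e^{c\xi}$, we get $f\circ\gamma=qf$ with
$q=\chi(\kappa)e^{ca}$.

The function $|f|e^{-at}$ descends to $M$, so it attains a positive
maximum. At a maximum point, $0\geq dd^c(\log|f|-at)=-a\sigma$. As
$m\geq2$, the form $\sigma$ has a positive eigenvalue, and so $a\geq0$. If
$a=0$, then $|f|$ attains its maximum and $f$ is constant, which is
excluded.
\end{pf}

\subsection{Construction of the embedding}

\begin{pf}[Proof of Theorem~\ref{main}]
Let $F=(f_1,\dots,f_n):\tilde M\arrow\C^n$ be a finite family of
homogeneous functions. Let $a_j$, $q_j$ be the corresponding numbers from
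Lemma~\ref{weights}, and $A=\diag(q_1,\dots,q_n)$. Then
\begin{equation}\label{equiv}
F\circ\gamma=A\circ F,\qquad dF(\xi)=(a_1f_1,\dots,a_nf_n).
\end{equation}

The unit tangent vectors of $\tilde M$ at points of $t^{-1}([0,c])$ form a
compact set. By Lemma~\ref{fourier}, we can choose $F$ so that $dF$
vanishes on none of them. The first equation in \eqref{equiv} shows that
$F$ is then an immersion on all of $\tilde M$. The second shows that $F$
has no zeros, since $dF(\xi)\neq0$. Therefore $F$ descends to a holomorphic
immersion
\[
\lambda_F:M\arrow H_A .
\]
By \eqref{equiv} it takes $\xi$ to $\xi_H$. So it takes the Lee field of
$M$ to the Lee field of the metric of Claim~\ref{hopf}. All this remains
true for any larger finite family.

It remains to make $\lambda_F$ injective. Consider
\[
Z_F=\{(x,y)\in M\times M\ :\ x\neq y,\ \lambda_F(x)=\lambda_F(y)\}.
\]
An immersion is locally injective, so $Z_F$ avoids a neighbourhood of the
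diagonal and is compact. It can only shrink when $F$ is enlarged. Given
$(x,y)\in Z_F$, choose lifts $\tilde x\neq\tilde y$ with
$F(\tilde x)=F(\tilde y)$, and a homogeneous function $f$ with
$f(\tilde x)\neq f(\tilde y)$. Let $F'=(F,f)$, with matrix $A'$. An
equality $F'(\tilde x)=(A')^kF'(\tilde y)$, $k\in\Z$, is impossible: its
first $n$ coordinates force $k=0$, and then it fails in the last one.
Thus $(x,y)\notin Z_{F'}$.

The compact sets $Z_{F'}$, for all finite families $F'\supset F$,
therefore have empty intersection. Finitely many of them already have
empty intersection, and the union $F''$ of the corresponding families
satisfies $Z_{F''}=\emptyset$. Then $\lambda=\lambda_{F''}$ is an
injective immersion of a compact manifold, that is, an embedding.
\end{pf}

\end{document}
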